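\documentclass[12pt,a4paper]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{graphicx}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\ds}{d_{\star}}

\title{Connectivity Queries under Vertex Failures:\\ Near-Optimal Updates, Independent of the Graph Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex-failure connectivity oracle preprocesses an undirected graph $G$ with $n$ vertices and $m$ edges, receives a set $F$ of $d\leq\ds$ failed vertices, and then answers connectivity queries in $G\setminus F$. All known oracles with near-quadratic update time in $d$ pay at least a polylogarithmic factor in $n$. The best deterministic oracle that avoids this factor and keeps the query time $O(d)$, due to Li, Long, Pidugu, Saranurak and Wang (ICALP 2026), has update time $O(d^6)$, and its space and preprocessing time are exponential in $\ds^2$. We give a deterministic oracle with preprocessing time $\Ot(\ds m)$, space $\Ot(m)$, update time $O(d^2\log^2 d)$ and query time $O(d)$. Thus the update and query times do not depend on $n$, and all four parameters essentially match the known conditional lower bounds. With space $\Ot(\ds m)$, the update time drops to $O(d^2\log d)$. Like the oracle of Kosinas (ESA 2023), ours is built on a single DFS-tree.
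\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges, and let $\ds<n$ be a positive integer. We want a data structure that works in three phases. It first \emph{preprocesses} $G$. It is then \emph{updated} with a set $F$ of $d\leq\ds$ failed vertices. Finally, it answers \emph{queries} that ask whether two given vertices are connected in $G\setminus F$. The quality of a solution is measured by the time of each phase and by the space that it occupies. Since $d$ is typically tiny compared to $n$, it is desirable that the last two phases cost an amount that depends on $d$ alone. We show that this can be achieved while staying near-optimal in all four measures.

\subsection{Previous work}

There are two lines of work. The first optimizes the dependence on $d$, and allows factors that grow slowly with $n$.\footnote{The notation $\Ot$ hides factors polylogarithmic in $n$. Logarithms are in base $2$, and in time bounds we read $\log d$ as $\max\{1,\log d\}$.} Duan and Pettie~\cite{DP20} obtained update time $\Ot(d^3)$ deterministically, and $\Ot(d^2)$ with randomization. Long and Saranurak~\cite{LS22} gave a deterministic oracle that is optimal up to $n^{o(1)}$ factors, in the following sense (see \cite[Theorem 1.2]{LS22} for the hypotheses). The space must be $\Omega(\min\{m,\ds n\})$ bits. Under popular conjectures, and up to subpolynomial factors, an update and a query together need time $d^2$, a query needs time $d$, and combinatorial preprocessing needs time $\ds m$. The $n^{o(1)}$ factors in the upper bounds were reduced to polylogarithmic ones by Long and Wang~\cite{LW24} and by Bhattacharya, Farokhnejad, Saranurak and Wang~\cite{BFSW26}. Kosinas~\cite{Kos23} found a much simpler oracle, based on a DFS-tree, with update time $O(d^4\log n)$.

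The second line insists on update and query times that are independent of $n$. For $\ds\leq 3$ there is an optimal solution~\cite{Kos25}. For general $\ds$, van den Brand and Saranurak~\cite{vdBS19} gave a randomized oracle with quadratic space. The deterministic oracles of Pilipczuk et al.~\cite{PSSTV22} need either quadratic space or time doubly exponential in $\ds$. The state of the art is due to Li et al.~\cite{LLPSW26}, who achieve update time $O(d^4)$ with query time $O(d^3)$, or update time $O(d^6)$ with query time $O(d)$. These deterministic solutions rely on unbreakable decompositions, and their preprocessing time is at least exponential in $\ds$. Li et al.\ name update time $O(d^2)$ with query time $O(d)$ as the ideal goal.

\subsection{Our contribution}

We reach this goal up to a factor of $\log d$, with near-optimal preprocessing time. One more factor of $\log d$ makes the space near-optimal too.

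\begin{theorem}
\label{theorem:main}
On a word RAM with $\Theta(\log n)$-bit words, there are deterministic vertex-failure connectivity oracles with preprocessing time $\Ot(\ds m)$, query time $O(d)$, and
\begin{enumerate}[label={(\alph*)},nosep]
\item space $\Ot(\ds m)$ and update time $O(d^2\log d)$, or
\item space $\Ot(m)$ and update time $O(d^2\log^2 d)$.
\end{enumerate}
All bounds hold in the worst case, for every $\ds$.
\end{theorem}

Table~\ref{table:bounds} compares these bounds with the previous ones. It also shows a simplified variant (Proposition~\ref{proposition:simple}), which reduces the update time of~\cite{Kos23} from $O(d^4\log n)$ to $O(d^2\log n)$ within the same space. Two gaps remain. We do not obtain update time exactly $O(d^2)$. Also, we have not optimized the polylogarithmic factors in the space and preprocessing time of Theorem~\ref{theorem:main}; they are larger than those of~\cite{BFSW26}, and for constant $\ds$ they are larger than those of~\cite{LLPSW26}.

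\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\resizebox{\textwidth}{!}{
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Preprocessing & Space & Update & Query\\ \hline\hline
\cite{Kos23} & $O(\ds m\log n)$ & $O(\ds m\log n)$ & $O(d^4\log n)$ & $O(d)$\\ \hline
\cite{LS22} & $m^{1+o(1)}+\Ot(\ds m)$ & $O(m\log^* n)$ & $d^2n^{o(1)}$ & $O(d)$\\ \hline
\cite{BFSW26} & $O(\ds m\log^3 n)$ & $O(m\log^3 n)$ & $O(d^2\log^3 n\log^4(d\log n))$ & $O(d)$\\ \hline\hline
\cite{vdBS19} (randomized) & $O(n^{\omega})$ & $O(n^2)$ & $O(d^{\omega})$ & $O(d^2)$\\ \hline
\cite{LLPSW26} & $\ds^{O(\ds^2)}n+\Ot(\ds m+\ds^6n)$ & $O(\ds^2n\alpha_c(n))$ & $O(d^4)$ & $O(d^3)$\\ \hline
\cite{LLPSW26} & $\ds^{O(\ds^2)}n+\Ot(\ds m+\ds^6n)$ & $2^{O(\ds^2)}n+O(\ds^2n\alpha_c(n))$ & $O(d^6)$ & $O(d)$\\ \hline\hline
\textbf{Theorem~\ref{theorem:main}(a)} & $\Ot(\ds m)$ & $\Ot(\ds m)$ & $O(d^2\log d)$ & $O(d)$\\ \hline
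\textbf{Theorem~\ref{theorem:main}(b)} & $\Ot(\ds m)$ & $\Ot(m)$ & $O(d^2\log^2 d)$ & $O(d)$\\ \hline
\textbf{Proposition~\ref{proposition:simple}} & $O(\ds m\log^2 n)$ & $O(\ds m\log n)$ & $O(d^2\log n)$ & $O(d)$\\ \hline
\end{tabular}}
\caption{Known and new bounds. Here $\omega$ is the matrix multiplication exponent, and $\alpha_c$ is an inverse Ackermann function. After an initial $O(m)$-time sparsification~\cite{NI92}, one may assume $m=O(\ds n)$.\label{table:bounds}}
\end{table}

We take from~\cite{Kos23} the use of a DFS-tree and of the first few low points of a subtree. From~\cite{DP20,LS22} we take the plan of replacing a connected piece of the graph with artificial edges between its neighbors, and subtracting those edges when the piece is damaged. The observation that bicliques make this subtraction cheap is from~\cite{LS22}. The new ingredients are the following.
\begin{itemize}[nosep]
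\item The heavy paths of the DFS-tree take the place of the low-degree hierarchy of~\cite{DP20}.
\item General range searching in near-linear space needs $\Omega(\log\log n)$ time~\cite{PT06}. We show that the instances which we cannot solve quickly concern sets that are connected anyway, whatever $F$ is (Section~\ref{section:cells}).
\item A failure may damage $\Theta(\log n)$ nested pieces, but their artificial edges can be subtracted together, as a matrix of rank two (Section~\ref{section:update}).
\end{itemize}

\section{Preliminaries}

We assume that $G$ is simple and connected. (Otherwise, we add a vertex that is adjacent to all others and always fails; then $m$ stands for $m+n$.) We fix a power of two $k\geq 2$, and we describe a data structure for $1\leq|F|\leq k$. The oracle keeps one such structure for each of $k=2,4,8,\dots$, up to the first value that is at least $\ds$. An update uses the smallest $k\geq d$, so that $k=O(d)$. A vertex outside $F$ is called \emph{live}.

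We use the following deterministic tools. Each one takes $\Ot(s)$ space and construction time on an input of size $s$.
\begin{itemize}[nosep]
\item Static dictionaries with $O(1)$ lookup time. More precisely, these take $O(s)$ space and $O(s\log s)$ construction time~\cite{HMP01}.
\item Nearest common ancestor (NCA) queries in $O(1)$ time~\cite{BF00}.
\item Layered range trees on weighted points in the plane. They return the total weight in a rectangle in $O(\log s)$ time, and list its points in $O(1)$ further time each~\cite{BCKO08}.
\item Fusion trees, which find predecessors in $O(1+\log s/\log\log n)$ time~\cite{FW93,PT14}. We use them only for $s\leq(k\log n)^{O(1)}$, where \emph{this time is $O(\log k)$}.
\end{itemize}

Let $\lambda=\lfloor\log n\rfloor+1$. A \emph{short vector} has $\lambda$ entries from $\{0,\dots,k+1\}$, and we pack it into $O(\log k)$ words. In $O(\log k)$ time we can add or subtract two short vectors (if the result is short), compute their inner product, or find the first nonzero entry of one. For the last two operations, we cut the vectors into $O(\log k)$ chunks of at most $\frac13\log n$ bits, and we use precomputed tables of size $O(n^{2/3})$. If one entry is longer than such a chunk, then $\lambda=O(\log k)$ and no tables are needed.

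\subsection{DFS-based concepts}

Let $T$ be a DFS-tree of $G$, and let $T(v)$ be the set of descendants of $v$. Every vertex counts as its own ancestor and descendant. Every edge of $G$ joins a vertex to one of its ancestors~\cite{Tar72}. Each non-leaf vertex selects a child with a largest subtree as its \emph{heavy child}, and this partitions $T$ into \emph{heavy paths}~\cite{ST83}. We identify the vertices with their numbers in a preorder that visits heavy children first. Then subtrees and heavy paths are intervals, and the ancestors of a vertex increase with their depth.

The top vertex $c$ of a heavy path is called a \emph{head}, and its path is denoted by $P(c)$. Under the ancestry relation, the heads form the \emph{head tree}. The \emph{level} of a head is its depth in this tree. The \emph{rank} of $c$, and of every vertex of $P(c)$, is $\lfloor\log|T(c)|\rfloor$. If a head $c'$ is a proper ancestor of a head $c$, then $|T(c')|>2|T(c)|$, and so $c'$ has greater rank. Hence every vertex has at most $\lambda$ heads among its ancestors, and heads of equal rank have disjoint subtrees.

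For a head $c$ and $E'\subseteq E$, let $N_{E'}(c)$ be the set of vertices outside $T(c)$ that are joined to $T(c)$ by an edge of $E'$. We write $N(c)$ for $N_E(c)$. These vertices are proper ancestors of $c$, and they have greater rank than $c$. An edge contributes only to heads above its deeper endpoint, and therefore
\[
\sum_c|N_{E'}(c)|\leq\lambda|E'|.
\]

Over every heavy path we build a balanced binary tree, whose leaves are the vertices of the path in order. The subpaths that correspond to its nodes are the \emph{path clusters}. A \emph{cluster} is a path cluster, or a set $T(c)$ for a head $c$. Every cluster is an interval and is connected in $T$. Any two clusters are nested or disjoint, and every vertex lies in $O(\log n)$ clusters.

\section{The algorithm for vertex failures}
\label{section:algorithm}

\subsection{Initializing the data structure}

A \emph{link} is an ordered pair of vertices $(v,b)$. Every edge of $G$ gives two links, one in each direction. Every other link is \emph{owned} by a head $c$, and satisfies $v,b\in N(c)$. It records that $v$ and $b$ are connected through $T(c)$. The links form a multiset.

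\begin{definition}
An \emph{anchor system} $(E',A)$ consists of a set $E'\subseteq E$ and, for every head $c$, a set $A(c)\subseteq N_{E'}(c)$ of at most $k+1$ \emph{anchors}. It gives to $c$ the links $N_{E'}(c)\times A(c)$. If $\eta$ heads have anchors, then the \emph{size} of the system is
\[
m+\eta\cdot\max_c|A(c)|+\sum_c|N_{E'}(c)|\,|A(c)|.
\]
\end{definition}

For Theorem~\ref{theorem:main}(a) we use only the \emph{basic system}. It has $E'=E$, and $A(c)$ consists of the $k+1$ smallest vertices of $N(c)$, or all of them if there are fewer. These are essentially the low points of~\cite{Kos23}. The basic system has size $\Ot(km)$. Section~\ref{section:space} will use different links. For this reason, the lemmata of this section assume only that there are at most two anchor systems, possibly some further owned links, and that the links owned by any one head have $O(k)$ distinct second entries.

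The \emph{link matrix} $w$ has a row and a column for every vertex, and $w(v,b)$ is the multiplicity of the link $(v,b)$. For every anchor system $(E',A)$ and every head $c$, we append an \emph{extra column} of $c$, which is the indicator vector of $N_{E'}(c)$. Let $M$ be the number of nonzero entries of $w$. For the basic system, $M=\Ot(km)$. We write $w(X,J)$ for the sum of the entries with row in $X$ and column in $J$, and we say that $X$ \emph{hits} $J$ if $w(X,J)>0$. A \emph{column cluster} is a cluster, or a single extra column.

The data structure consists of the following.
\begin{enumerate}[label={(\roman*)},nosep]
\item The tree $T$, and NCA structures for the head tree and for the binary trees of the heavy paths.
\item For every vertex, the heads among its ancestors, in an array indexed by level.
\item For every head $c$, the set $N(c)$ in increasing order.
\item The counting structures of Section~\ref{section:cells}, which take $\Ot(M)$ space and time.
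\item For every anchor system, the structure of Lemma~\ref{lemma:chain}, which takes space and time near-linear in the size of the system.
\end{enumerate}

\subsection{The general idea}

Let $F$ be given. A head $c$ is \emph{affected} if $T(c)\cap F\neq\emptyset$. A link is \emph{valid} unless it is owned by an affected head. If both ends of a valid link are live, then they are connected in $G\setminus F$.

There may be up to $k\lambda$ affected heads, which is too many to inspect. As is done for tree decompositions in~\cite{PSSTV22,LLPSW26}, we single out $O(k)$ of them. A head $g$ is a \emph{key head}, and $P(g)$ is a \emph{key path}, if $P(g)$ meets $F$ or $g$ has at least two affected children in the head tree. The \emph{chain} of $g$ is the longest sequence $g=c_0,c_1,\dots,c_t$ in which every $c_j$ with $j\geq1$ is the parent of $c_{j-1}$ in the head tree and is not a key head. If $t\geq1$, then $T(c_t)\setminus T(g)$ is the \emph{region} of $g$. The \emph{core} is the union of the key paths and the regions. A \emph{hanging subtree} is a set $T(c)$, where $c$ is an unaffected head whose parent in $T$ lies on a key path.

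\begin{lemma}
\label{lemma:core}
\begin{enumerate}[label={(\arabic*)},nosep]
\item There are fewer than $2k$ key heads. They, and the last heads of their chains, can be found in $O(k^2)$ time.
\item Every affected head lies in exactly one chain. Every region avoids $F$ and is connected in $T$.
\item The key paths, the regions and the hanging subtrees partition $V$. The core is closed under taking ancestors. It contains $N(c)$ whenever $c$ is affected or $T(c)$ is hanging.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The key heads are the heads of the at most $k$ heavy paths that meet $F$, together with their pairwise NCAs in the head tree. The chain of $g$ ends one level below the nearest key head above $g$, or at the root if there is none.

(2) If an affected head is not a key head, then its path avoids $F$ and it has exactly one affected child. Following those children, we reach a unique first key head. For the same reason, every failed vertex of $T(c_t)$ lies in $T(g)$. Removing $T(g)$ from $T(c_t)$ leaves a connected set.

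(3) Let $c$ be the deepest affected head that is an ancestor of a vertex $v$. If $c$ is not a key head, then $v$ lies in the region of the chain of $c$. Otherwise, $v$ lies on $P(c)$ or in a subtree that hangs from $P(c)$. These cases are exclusive. The hanging subtrees are closed under taking descendants, and so the core is closed under taking ancestors. The core contains the paths of all affected heads, and hence the proper ancestors of any $c$ as in the statement.
\end{proof}

The task of the update is to compute the connectivity relation between the live vertices of the core. We recognize this relation by the following criterion.

\begin{lemma}
\label{lemma:criterion}
Let $\equiv$ be an equivalence relation on the live core vertices. Suppose that equivalent vertices are connected in $G\setminus F$, that adjacent vertices are equivalent, and that the vertices of $N(c)\setminus F$ are equivalent for every hanging subtree $T(c)$. Then two live core vertices are equivalent if and only if they are connected in $G\setminus F$.
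\end{lemma}
\begin{proof}
Consider a path of $G\setminus F$ between two core vertices. Whenever it leaves the core, it enters a hanging subtree $T(c)$ from a vertex of $N(c)\setminus F$, and it next leaves $T(c)$ through a vertex of $N(c)\setminus F$. Thus, successive core vertices on the path are equivalent.
\end{proof}

We will partition the live core vertices into $O(k)$ \emph{cells}, each of which lies within a connected component of $G\setminus F$. Then we count the links between every two cells, we subtract the invalid links implicitly, and we search the graph that remains.

\subsection{The structure of the cells}
\label{section:cells}

A column cluster is \emph{spoiled} if it contains a failed vertex, or contains the second entry of an invalid link, or is an extra column of an affected head. There are at most $k\lambda$ affected heads, each of them accounts for $O(k)$ vertices, and each vertex lies in $O(\log n)$ clusters. So we can fix a number $K=O(k^2\log^2n)$, in advance, such that for every $F$ at most $K$ column clusters are spoiled.

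Suppose that a live vertex $v$ hits an unspoiled column cluster $S$. If $S$ is a cluster, then it is connected, it avoids $F$, and it receives a valid link from $v$. If $S$ is an extra column of $c$, then $T(c)$ avoids $F$ and is adjacent to $v$. Therefore:
\begin{equation}
\label{equation:unspoiled}
\text{$v$ is connected in $G\setminus F$ with all of $S$, or with all of $T(c)$, respectively.}
\end{equation}

This allows us to give up on large counts. A \emph{capped query} $(X,J)$ returns either $w(X,J)$ or \emph{overflow}, where the latter is permitted only if $X$ hits more than $K$ distinct columns of $J$. (A related kind of capped range counting appears in~\cite{CW16}.)

\begin{lemma}
\label{lemma:difference}
After $\Ot(M)$ preprocessing, the following is possible whenever $X$ is a cluster, or a difference $R\setminus R'$ of clusters $R'\subsetneq R$. We can compute $w(X,S)$ in $O(1)$ time for every column cluster $S$. We can answer a capped query $(X,J)$ in $O(\log k)$ time for every subpath $J$ of a heavy path. The same holds with the adjacency matrix of $G$ in place of $w$.
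\end{lemma}
\begin{proof}
A nonzero entry lies in $O(\log^2 n)$ submatrices $R\times S$, where $R$ is a cluster and $S$ is a column cluster. So we can afford to spend on every such submatrix a time that is near-linear in its number of nonzero entries. For every nonzero submatrix, we store in a dictionary the value $w(R,S)$, and the first and the last row of $R$ that hit $S$. This proves the first claim.

A subpath with at least two vertices is split, by an NCA query, into a suffix of one path cluster and a prefix of another. By symmetry, we may assume that $J$ is a prefix of a path cluster $S$.

For a set of rows $X$, let $L(X,S)$ be the list of the first $2K+1$ columns of $S$ that $X$ hits, or all of them if there are fewer. We keep such a list in a fusion tree, with the prefix sums of the weights $w(X,b)$ of its columns $b$. If $X$ hits at most $2K$ columns of $J$, then one search gives $w(X,J)$. Otherwise, the search reveals that $J$ contains $2K+1$ listed columns. We store $L(R,S)$ for every cluster $R$ that hits $S$. This settles the case in which $X$ is a cluster.

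Call a cluster $R'\subsetneq R$ \emph{dominant} for $(R,S)$ if at least $K+1$ columns of $L(R,S)$ are not hit by $R\setminus R'$. Two dominant clusters have such a column in common, and both contain the rows of $R$ that hit it. Hence the dominant clusters are nested, and there are $O(\log n)$ of them. We find them by enumerating, for every listed column, the clusters that contain all rows of $R$ hitting it. We store $L(R\setminus R',S)$ for every dominant $R'$.

Now let $X=R\setminus R'$. If $R'$ is dominant, then we use its list. Otherwise, we search $L(R,S)$. If $J$ contains $2K+1$ listed columns, then $X$ hits at least $K+1$ of them, and we report overflow. If not, then each of $R$ and $R'$ hits at most $2K$ columns of $J$, and we obtain $w(R,J)-w(R',J)$ from their lists. The argument uses only that the matrix is nonnegative.
\end{proof}

The difference of two path clusters consists of two subpaths, which may lie in different components of $G\setminus F$. The next lemma says that we can either tell their links apart, or be sure that there is no need to. Call a path cluster \emph{large} if its rows contain more than $k^2$ nonzero entries of $w$, and \emph{small} otherwise. A \emph{ring} is a set $R\setminus R'$, given by path clusters $R'\subsetneq R$ such that $R'$ is large. Its \emph{upper half} and \emph{lower half} are the (possibly empty) parts that precede and follow $R'$.

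\begin{lemma}
\label{lemma:ring}
After $\Ot(M)$ preprocessing, every ring is labelled as \emph{fused} or \emph{split}, so that:
\begin{enumerate}[label={(\arabic*)},nosep]
\item A fused ring that avoids $F$ lies within a connected component of $G\setminus F$.
\item If $X$ is a half of a split ring, then both kinds of queries on $w$ from Lemma~\ref{lemma:difference} can be answered for $X$ in $O(\log k)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a ring $R\setminus R'$. A column cluster is \emph{shared} if both halves hit it. We label the ring as fused if more than $K$ column clusters are shared. In this case one of them is unspoiled, and (1) follows from~\eqref{equation:unspoiled}, since each half is a path.

Let the ring be split. Suppose first that a column cluster $S$ is not shared. Then we can name in $O(1)$ time a half that misses $S$. It is the lower half if the first row of $R$ that hits $S$ lies in the upper half, and it is the upper half otherwise. For a query whose columns lie in $S$, the answer for that half is $0$. The answer for the other half is the answer for $R\setminus R'$, which Lemma~\ref{lemma:difference} provides. For a shared $S$, we store $w(X,S)$ explicitly for both halves $X$.

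It remains to answer capped queries within a heavy path that is shared. Partition every such path into \emph{zones}: these are its shared single vertices and its maximal path clusters that are not shared. Every zone is a shared cluster or a child of one, and so there are at most $3K$ zones in total. We keep them in a fusion tree, with the prefix sums of their weights for both halves. A subpath $J$ consists of a run of whole zones and at most two proper parts of zones. The weight of the run is given by the prefix sums. The two parts lie in clusters that are not shared, and are handled as above. This proves (2).

There are $O(M\log n/k^2)$ large clusters, and hence $O(M\log^2n/k^2)$ rings. A column cluster $S$ is shared if and only if the first row of $R$ that hits $S$ precedes $R'$ and the last one follows $R'$. So we build for every $R$ a range tree on these (first, last) pairs, and we use it to list the shared clusters of a ring, stopping after $K+1$ of them. The weights to be stored come from one range tree on all of $w$. Thus a ring costs $\Ot(k^2)$, and the total is $\Ot(M)$.
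\end{proof}

\begin{proposition}
\label{proposition:cells}
After $\Ot(M)$ preprocessing, given $F$, we can partition the live core vertices into $O(k)$ \emph{cells} in $O(k^2)$ time. Every cell is a union of at most two intervals and lies within a connected component of $G\setminus F$. Every region is a cell. For distinct cells $X$ and $X'$, each of the following takes $O(\log k)$ time:
\begin{enumerate}[label={(\arabic*)},nosep]
\item Compute $w(X,X')$, or certify that $X$ and $X'$ are connected in $G\setminus F$.
\item Compute $|N_{E'}(c)\cap X|$, for a given head $c$ and anchor system $(E',A)$.
\item If $X$ is a region, decide whether an edge of $G$ joins $X$ and $X'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We take the regions as cells, and we apply the following procedure to every key path. Its argument is a path cluster $R$.
\begin{itemize}[nosep]
\item If $R\cap F=\emptyset$, then $R$ is a cell.
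\item Otherwise, if $R$ is small, then the maximal intervals of $R\setminus F$ are cells.
\item Otherwise, let $R'\subseteq R$ be the smallest large path cluster that contains $R\cap F$. If $R'\neq R$, then $R\setminus R'$ is a ring that avoids $F$. If it is fused, then it is a cell; if it is split, then its nonempty halves are cells. Unless $R'$ is a single (failed) vertex, we recurse on its two children.
\end{itemize}
We find $R'$ with an NCA query and a stored pointer to the nearest large ancestor, and so a call takes $O(k)$ time. By the minimality of $R'$, the calls that reach the third case have pairwise distinct sets $R\cap F$. Those sets form a laminar family of nonempty subsets of $F$, and so there are fewer than $2k$ of them. Hence there are $O(k)$ calls. The calls in the second case concern disjoint clusters, and produce at most $|R\cap F|+1$ cells each. Thus there are $O(k)$ cells. Each lies within a component, by Lemmata~\ref{lemma:core}(2) and~\ref{lemma:ring}(1).

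For every small cluster we store a range tree on the at most $k^2$ nonzero entries of its rows. Together with Lemmata~\ref{lemma:difference} and~\ref{lemma:ring}, this supports both kinds of queries for every cell $X$. Now (2) is a query for an extra column. For (1), if $X'$ is a region, then it is the difference of two column clusters, and we get the exact value. Otherwise, $X'$ consists of at most two subpaths, and we make a capped query for each. In case of overflow, $X$ hits more than $K$ vertices of $X'$. Single vertices are clusters, so one of them is unspoiled, and~\eqref{equation:unspoiled} shows that $X$ and $X'$ are connected. For (3), we make the same queries on the adjacency matrix.
\end{proof}

We sort the endpoints of the intervals of the cells. Then we can find the cell of a vertex, or learn that it has none, in $O(\log k)$ time.

\subsection{Handling the updates}
\label{section:update}

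The update is shown in Algorithm~\ref{algorithm:update}. It first merges cells into \emph{classes}, each of which lies within a connected component of $G\setminus F$. (To perform the merges, we collect the pairs to be merged and compute connected components.) After that, the number of links between any two distinct classes is known exactly. From now on, bold letters denote vectors indexed by the classes, and $\mathbf e_\rho$ is the unit vector of the class $\rho$.

\begin{algorithm}[h]
\caption{$\mathtt{update}(F)$}
\label{algorithm:update}
\DontPrintSemicolon
sort $F$; compute the key heads and the cells\;
apply Proposition~\ref{proposition:cells}(1) to all ordered pairs of distinct cells, and merge the pairs that are certified to be connected\;
merge every region with all cells that are adjacent to it in $G$\label{line:merge}\;
compute the number $W(\alpha,\beta)$ of links from $\alpha$ to $\beta$, for all distinct classes $\alpha,\beta$\;
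express the numbers of invalid links as a sum of rank-one matrices (Lemma~\ref{lemma:chain})\label{line:subtract}\;
compute the connected components of the graph that the valid links form on the classes (Lemma~\ref{lemma:search})\;
\end{algorithm}

The purpose of Line~\ref{line:merge} is that, afterwards, all heads of a chain have the same live neighbors outside one class.

\begin{lemma}
\label{lemma:chain}
An anchor system $(E',A)$ of size $\sigma$ can be preprocessed in $\Ot(\sigma)$ time so that the following holds. Suppose that the class of every region contains all cells adjacent to that region. Given a key head $g$, we can compute in $O(k\log k)$ time a sum of at most two products $\mathbf x\mathbf y^{\top}$ whose $(\alpha,\beta)$ entry, for all distinct classes $\alpha,\beta$, is the number of links of the system from $\alpha$ to $\beta$ that are owned by the chain of $g$.
\end{lemma}
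\begin{proof}
Let $g=c_0,\dots,c_t$ be the chain, let $N_j=N_{E'}(c_j)$, and let $\phi_j=|N_j\cap F|$. Let $\mathbf n_j$ and $\mathbf a_j$ count the vertices of $N_j$ and of $A(c_j)$ in each class. By Lemma~\ref{lemma:core}(3), every live vertex of $N_j$ lies in a class. We have to represent $\sum_j\mathbf n_j\mathbf a_j^{\top}$ off the diagonal.

Suppose that $t\geq1$. Let $Q$ be the region of $g$, and let $\rho$ be its class. Call a vertex \emph{foreign} if it lies in a class other than $\rho$. A foreign vertex is neither in $Q$ nor adjacent to $Q$. Since $T(g)\subseteq T(c_j)\subseteq T(g)\cup Q$, it belongs to $N_j$ if and only if it belongs to $N_0$. Hence $\mathbf n_j$ and $\mathbf n_0$ differ only at $\rho$. Comparing the sums of their entries, we get
\begin{equation}
\label{equation:ranktwo}
\sum_j\mathbf n_j\mathbf a_j^{\top}=\mathbf n_0\mathbf p^{\top}+\mathbf e_\rho\mathbf q^{\top},
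\qquad
\mathbf p=\sum_j\mathbf a_j,
\qquad
\mathbf q=\sum_j\bigl(|N_j|-\phi_j-\|\mathbf n_0\|_1\bigr)\mathbf a_j .
\end{equation}
The entry $\mathbf q(\rho)$ affects only the diagonal, and so we may set it to $0$. If $t=0$, then the term $\mathbf n_0\mathbf p^{\top}$ alone suffices. Proposition~\ref{proposition:cells}(2) gives $\mathbf n_0$. It remains to compute $\mathbf p$ and $\mathbf q$ without traversing the chain.

\emph{The anchors.} For every head $c$ that has anchors, and every head $c'$ that is an ancestor of $c$, consider the heads $h$ from $c$ up to $c'$. We store their anchors in a fusion tree. With each anchor $b$, we store the short vector that has the entry $|\{z\in A(h):z\leq b\}|$ at the level of each such $h$, and $0$ elsewhere. We also store the sum of these entries, and their sum with weights $|N_{E'}(h)|$. This takes $\Ot(\eta\cdot\max_c|A(c)|)$ space and time. Furthermore, every head points to its nearest ancestor that has anchors.

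Given $g$, let $c$ be this ancestor. If there is none in the chain, then there is nothing to compute. Otherwise, we search for the endpoints of all cells in the fusion tree of $(c,c_t)$. In $O(k\log k)$ time this gives $\mathbf p$, the vector $\sum_j|N_j|\mathbf a_j$, and for every class $\beta$ the short vector with the entries $\mathbf a_j(\beta)$. What is missing is $\sum_j\phi_j\mathbf a_j(\beta)$, for $\beta\neq\rho$.

\emph{The failed neighbors.} For every head $c$ and anchor $z\in A(c)$, fix a neighbor $u(c,z)\in T(c)$ of $z$. For every $v\in N_{E'}(c)$, we store a short $0/1$ vector under the key $(c,z,v)$. It marks the levels of the heads $h$ on the tree path from $c$ to $u(c,z)$ that have $v\in N_{E'}(h)$. There is one such vector for every link of the system.

If the chain has no foreign anchor, then the missing sums are $0$. Otherwise, let $\ell$ be the largest index such that $c_\ell$ has a foreign anchor $z$. We get $\ell$ from the first nonzero entry in the sum of the short vectors of the classes $\beta\neq\rho$. We get $z$ by locating the at most $k+1$ anchors of $c_\ell$. Since $z$ has no neighbor in $Q$, the vertex $u(c_\ell,z)$ lies in $T(g)$. Thus $c_0,\dots,c_\ell$ lie on the tree path from $c_\ell$ to $u(c_\ell,z)$. Since $Q$ avoids $F$, we have $N_j\cap F\subseteq N_\ell$ for all $j\leq\ell$. Therefore, by adding the vectors stored under $(c_\ell,z,v)$ for $v\in F\cap N_\ell$, we obtain a short vector that has $\phi_j$ at the level of $c_j$, for every $j\leq\ell$. For $\beta\neq\rho$, the short vector of $\beta$ vanishes outside those levels. So every missing sum is one inner product, and the total time is $O(k\log k)$.
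\end{proof}

We cannot afford to expand these products. Long and Saranurak~\cite{LS22} avoid this by running Bor\r{u}vka's algorithm with batched adjacency tests. We use the same tests within an ordinary graph search.

\begin{lemma}
\label{lemma:search}
We are given a $D\times D$ matrix $W'$ and vectors $\mathbf x_i,\mathbf y_i$, for $1\leq i\leq s$. Suppose that, off the diagonal, $C=W'-\sum_i\mathbf x_i\mathbf y_i^{\top}$ is symmetric and nonnegative. Then the connected components of the graph with the edges $\{\alpha,\beta\}$, for $\alpha\neq\beta$ and $C(\alpha,\beta)>0$, can be computed in $O(D^2+sD\log D)$ time.
\end{lemma}
\begin{proof}
Build a balanced binary tree over the indices. Every node maintains, for each $i$, the sum of $\mathbf y_i(\beta)$ over the undiscovered indices $\beta$ below it. To scan a discovered index $\alpha$, we first compute the corresponding sums of $W'(\alpha,\beta)$ for all nodes, in $O(D)$ time. Then, for any node, we can evaluate in $O(s)$ time the sum of $C(\alpha,\beta)$ over the undiscovered $\beta$ below it. This involves no diagonal entry, and so it is positive if and only if one of those $\beta$ is a neighbor of $\alpha$. As long as the sum at the root is positive, we descend to such a neighbor, we mark it as discovered, and we update the sums on its path to the root. This takes $O(s\log D)$ time. When no discovered index is left to be scanned, we start a new component. Every index is discovered once and scanned once.
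\end{proof}

Let $\equiv$ be the output of Algorithm~\ref{algorithm:update}, viewed as an equivalence relation on the live core vertices.

\begin{proposition}
\label{proposition:update}
With the basic system, Algorithm~\ref{algorithm:update} takes $O(k^2\log k)$ time, and $\equiv$ is the connectivity relation of $G\setminus F$ on the live core vertices.
\end{proposition}
\begin{proof}
There are $O(k)$ cells and $O(k)$ chains, and so Lines 1 to~\ref{line:subtract} take $O(k^2\log k)$ time. The chains partition the affected heads. Hence, off the diagonal, $W$ minus the $O(k)$ products of Lemma~\ref{lemma:chain} counts precisely the valid links. We add the transpose of this expression to it, and we apply Lemma~\ref{lemma:search}.

Equivalent vertices are connected in $G\setminus F$, and the ends of every valid link between live core vertices are equivalent. Let $T(c)$ be a hanging subtree with $N(c)\not\subseteq F$. Since $|F|\leq k$, the smallest live vertex of $N(c)$ is an anchor of $c$. It receives a valid link from every vertex of $N(c)$. Thus Lemma~\ref{lemma:criterion} applies.
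\end{proof}

\subsection{Answering the queries}

As in~\cite{Kos23}, we replace a query vertex in a hanging subtree with a live neighbor of that subtree.

\begin{proposition}
\label{proposition:query}
Once the connectivity relation between the cells is known, a query takes $O(k)$ time.
\end{proposition}
\begin{proof}
It suffices to identify the component of a live vertex $x$. We scan the cells, and we are done if one of them contains $x$. Otherwise, $x$ lies in a hanging subtree $T(c)$. We scan the key heads to find the deepest one that is an ancestor of $x$. Then $c$ is the head above $x$ at the next level. By merging the sorted lists $N(c)$ and $F$, we find the first live vertex of $N(c)$ within $O(k)$ steps, or we learn that there is none. In the first case, this vertex lies in a cell and is connected with $x$. In the second case, $T(c)$ is the component of $x$.
\end{proof}

Propositions~\ref{proposition:update} and~\ref{proposition:query} prove Theorem~\ref{theorem:main}(a). If we accept a factor of $\log n$ in the update time, then most of the machinery can be dropped.

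\begin{proposition}
\label{proposition:simple}
There is a deterministic oracle with preprocessing time $O(\ds m\log^2n)$, space $O(\ds m\log n)$, update time $O(d^2\log n)$ and query time $O(d)$.
\end{proposition}
\begin{proof}
Use the basic system. Let the cells be the regions and the maximal live subpaths of the key paths. Chazelle's structure~\cite{Cha88} stores $s$ points in $O(s)$ space, is built in $O(s\log s)$ time, and counts the points in a rectangle in $O(\log s)$ time. We build it on the $O(km\log n)$ links, and on the edges of $G$. This provides operations (1) and (3) of Proposition~\ref{proposition:cells} in $O(\log n)$ time, and operation (2) is done by binary search in $N(c)$. We evaluate~\eqref{equation:ranktwo} directly, in $O(k)$ time for each of the at most $k\lambda$ affected heads. Specifically, we get $\mathbf a_j$ by merging sorted lists, and $\phi_j$ from a dictionary of the pairs $(c,v)$ with $v\in N(c)$. The rest is unchanged. Summing over the powers of two $k$ gives the bounds.
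\end{proof}

\section{Reducing the space}
\label{section:space}

To prove Theorem~\ref{theorem:main}(b), we choose the links so that $M$ and the sizes of the anchor systems are $\Ot(m)$. Since $M$ does not count multiplicities, it costs nothing to reuse a pair. In exchange, the links of a few unaffected heads will be insufficient, and we repair those during the update. The idea of reusing pairs and repairing comes from~\cite{DP20,LS22}. Our additional difficulty is that neither the repairs nor the subtractions may depend on $n$.

\subsection{Sparsifying the neighborhoods}

A head $c$ is \emph{minor} if $|T(c)|<k^2$, and \emph{major} otherwise. The minor heads have $2\log k$ possible ranks, and so at most $2k\log k$ of them are affected. There are at most $n/2^i$ heads of rank $i$, and so at most $2n/k^2$ heads are major. Thus we can spend time on every affected minor head, and space on every major head.

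We use the sparse certificates of Nagamochi and Ibaraki~\cite{NI92}: \emph{given a simple graph $H$ and an integer $\kappa$, we can compute in linear time a spanning subgraph that is a union of $\kappa$ forests, and that has the same connected components as $H$ after the removal of any set of fewer than $\kappa$ nodes.}

An \emph{incidence} is a pair $(c,v)$ with $v\in N(c)$. We view it as an edge of a bipartite graph, with a node for every head on one side and a node for every vertex on the other. We distribute the incidences among the following graphs.
\begin{itemize}[nosep]
\item For $i<2\log k$, the graph $H_i$ has the incidences whose \emph{head} has rank $i$. Here we set $\kappa=4k$.
\item For $i<\lambda$, the graph $H'_i$ has the incidences whose head is major and whose \emph{vertex} has rank $i$. Here $\kappa$ is the smallest power of two greater than $k(\lambda+1)$.
\end{itemize}
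In each graph, fewer than $\kappa$ nodes are failed vertices or affected heads. We compute a certificate of each graph, and we call its incidences \emph{kept}. By rooting the forests, we orient each certificate so that all out-degrees are at most $\kappa$. For a head $c$, let $\mathit{Out}(c)$ and $\mathit{In}(c)$ be its out-neighbors and in-neighbors over all certificates, and let $\kappa_c$ be the value of $\kappa$ in its graphs. Let $\mathit{In}'(c)$ consist of the $\kappa_c$ smallest vertices of $\mathit{In}(c)$, or all of them if there are fewer. Define
\[
U(c)=\mathit{Out}(c)\cup\mathit{In}'(c).
\]
Then $|U(c)|\leq8k$ if $c$ is minor, and $|U(c)|=\Ot(k)$ if $c$ is major. We call $c$ \emph{wide} if $|\mathit{In}(c)|\geq\kappa_c$.

\begin{lemma}
\label{lemma:matching}
In $\Ot(m)$ time we can choose a vertex $a(c)\in\mathit{In}'(c)$ for every wide head $c$, so that no vertex is chosen more than $2\log k+1$ times.
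\end{lemma}
\begin{proof}
Form one group of wide heads for every minor rank, and one group of all major wide heads. Within a group, join every head $c$ to $\mathit{In}'(c)$. The heads have degree exactly $\kappa$. The vertices have degree at most $\kappa$, because the incidences of a vertex with one group lie in a single certificate. The edges of a bipartite graph can be split into two sets, in linear time, so that every degree is halved up to rounding: it suffices to alternate along the trails of an Euler partition~\cite{Gab76}. Since $\kappa$ is a power of two, after $\log\kappa$ halvings we have a matching that covers the heads of the group.
\end{proof}

\subsection{The links}

We keep the links given by the edges of $G$, and we replace the basic system with three families.

\paragraph{Wide heads.} The first anchor system is $(E,A_1)$, where $A_1(c)=\{a(c)\}$ if $c$ is wide, and $A_1(c)=\emptyset$ otherwise. Its size is $\Ot(m)$.

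\paragraph{Major heads.} For every major head $c$ and every $v\in U(c)$, we put into a set $E_2$ one edge that joins $T(c)$ and $v$. Then $|E_2|=\Ot(n/k)$, and $U(c)\subseteq N_{E_2}(c)$ for every major $c$. The second anchor system is $(E_2,A_2)$. If $c$ is major, then $A_2(c)$ consists of the $k+1$ smallest vertices of $N_{E_2}(c)$, or all of them if there are fewer. Otherwise, $A_2(c)=\emptyset$. The size is at most $m+(k+1)(2n/k^2+\lambda|E_2|)=\Ot(m)$.

\paragraph{Minor heads.} We process the minor heads in any order, and we maintain a set $\Pi$ of \emph{claimed} ordered pairs, which is initially empty. For a head $c$, we consider every $b\in U(c)$ in turn. If $U(c)\times\{b\}\subseteq\Pi$, then we put $b$ into a set $B(c)$. Otherwise, $c$ claims one pair $(v,b)\notin\Pi$ with $v\in U(c)$, and we add it to $\Pi$. Let $e_1,\dots,e_s$ be the vertex sets of the pairs claimed by $c$, and let $e_0=e_{s+1}=\emptyset$. The head $c$ owns the links $U(c)\times B(c)$. For every $i\in\{1,\dots,s\}$, it also owns all ordered pairs of vertices from $e_i\cup e_{i+1}$, which we call its \emph{explicit} links. We store $U(c)$, $B(c)$ and $e_1,\dots,e_s$, and a dictionary that maps every claimed pair to its unique claimant and its index.

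\medskip
All products $U(c)\times B(c)$ lie in $\Pi$. Both $|\Pi|$ and the number of explicit links are $O(\sum_c|U(c)|)=\Ot(m)$. Therefore $M=\Ot(m)$. Finding the links of the minor heads, with their multiplicities, takes time $\Ot(|U(c)|^2)$ for each minor $c$, and $\Ot(km)$ in total. The links of any one head have $O(k)$ distinct second entries, as Section~\ref{section:algorithm} requires. So the whole data structure takes $\Ot(m)$ space and $\Ot(km)$ preprocessing time.

\subsection{Handling the updates}

We change Algorithm~\ref{algorithm:update} in two places. After Line~\ref{line:merge}, we perform the following repairs.
\begin{enumerate}[label={(R\arabic*)},nosep]
\item For every unaffected wide head $c$ with $a(c)\in F$, merge all cells that meet $N(c)$.
\item For every claimed pair in $F\times F$ whose claimant $c$ is unaffected, let $i$ be its index, and \emph{mark for $c$} the live core vertices of $e_{i-1}\cup e_{i+1}$. Then, for every such $c$, merge the cells of all vertices marked for $c$.
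\end{enumerate}
Both repairs merge only cells that are connected through an unaffected subtree. In Line~\ref{line:subtract}, we apply Lemma~\ref{lemma:chain} to both anchor systems. In addition, for every affected minor head $c$, we subtract its explicit links from $W$ one by one, and we represent $U(c)\times B(c)$ by one more rank-one matrix.

As before, vertices that are equivalent under the output relation $\equiv$ are connected in $G\setminus F$, and the ends of every valid link between live core vertices are equivalent.

\begin{lemma}
\label{lemma:onehead}
Let $h$ be an unaffected head, and suppose that $h$ is major or that $N(h)$ lies in the core. Then any two live core vertices $x,y\in\mathit{Out}(h)\cup\mathit{In}(h)$ are equivalent.
\end{lemma}
\begin{proof}
Suppose first that one of them, say $x$, is not in $U(h)$. Then $h$ is wide and $a(h)<x$. Both $a(h)$ and $x$ are ancestors of $h$, and so $a(h)$ is an ancestor of $x$ and lies in the core. If it is live, then it receives valid links from $x$ and $y$. Otherwise, (R1) applies.

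So let $x,y\in U(h)$. If $h$ is major, then the smallest live vertex of $N_{E_2}(h)$ belongs to $A_2(h)$. It is an ancestor of $x$, hence in the core, and it receives valid links from $x$ and $y$.

If $h$ is minor, then $U(h)$ lies in the core. We are done if $B(h)$ contains a live vertex. Otherwise, every live vertex of $U(h)$ lies in one of the sets $e_1,\dots,e_s$ of $h$. Consider the maximal runs of consecutive indices $i$ with $e_i\not\subseteq F$. The explicit links make all live vertices of one run equivalent. If there are two or more runs, then each of them is next to a claimed pair that lies in $F\times F$. So each run contains a vertex marked for $h$, and (R2) joins the runs.
\end{proof}

A path in a certificate may use vertices outside the core, which the update never examines. We separated the incidences by rank so that such detours can be handled by induction.

\begin{proposition}
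\label{proposition:small}
The modified update takes $O(k^2\log^2k)$ time, and $\equiv$ is the connectivity relation of $G\setminus F$ on the live core vertices.
\end{proposition}
\begin{proof}
A binary search in $F$ tells whether a head is affected. By Lemma~\ref{lemma:matching}, (R1) concerns $O(k\log k)$ heads, which we read from lists stored at the failed vertices. Each of them takes $O(k\log k)$ time, by Proposition~\ref{proposition:cells}(2). (R2) produces $O(k^2)$ marks, which we locate and sort by head in $O(k^2\log k)$ time. We find the $O(k\log k)$ affected minor heads by walking up the head tree from the failed vertices, and each of them takes $O(k\log k)$ time. Finally, Lemma~\ref{lemma:search} is applied with $D=O(k)$ and $s=O(k\log k)$. This gives the time bound.

By Lemma~\ref{lemma:criterion}, it remains to show that $x\equiv y$ for every hanging subtree $T(c)$ and all $x,y\in N(c)\setminus F$. Let $i$ be the rank of $c$, and assume inductively that the claim holds for the hanging subtrees whose heads have greater rank.

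Apply the certificate property to the incidences $(c,x)$ and $(c,y)$. We get a walk from $x$ to $y$, along kept incidences, that alternates between live vertices and unaffected heads. If $c$ is minor, then the walk lies in $H_i$, and all its heads have rank $i$. If $c$ is major, then the walk lies in the graphs $H'_j$ for the ranks $j$ of $x$ and $y$, and all its heads are major. In both cases, all vertices of the walk have rank greater than $i$.

Let $x'$ and $y'$ be successive core vertices of the walk. It suffices to show that $x'\equiv y'$. We use the following fact. If $N(h)$ meets a hanging subtree $T(c')$, then $h\in T(c')$, and so
\begin{equation}
\label{equation:inside}
N(h)\subseteq T(c')\cup N(c').
\end{equation}

Suppose that the walk has a vertex $z$ between $x'$ and $y'$. Then $z$ lies in a hanging subtree $T(c')$. The rank of $c'$ is at least that of $z$, and so it exceeds $i$. Follow the walk from $z$ in either direction. By~\eqref{equation:inside}, it stays in $T(c')$ until it reaches $N(c')$, which lies in the core. Hence $x',y'\in N(c')$, and the induction hypothesis applies.

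Otherwise, only a head $h$ lies between $x'$ and $y'$. If $h$ is major or $N(h)$ lies in the core, then Lemma~\ref{lemma:onehead} applies. If not, then $h$ has rank $i$, and some vertex of $N(h)$ lies in a hanging subtree $T(c')$. This vertex has rank greater than $i$, and therefore so does $c'$. By~\eqref{equation:inside} we have $x',y'\in N(c')$, and the induction hypothesis applies again.
\end{proof}

The queries are answered by Proposition~\ref{proposition:query}. Since there are $O(\log n)$ values of $k$, the total space is $\Ot(m)$. This completes the proof of Theorem~\ref{theorem:main}(b).

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{BF00} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In \emph{LATIN}, 2000.

\bibitem{BCKO08} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, third edition, 2008.

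\bibitem{BFSW26} S.~Bhattacharya, E.~Farokhnejad, T.~Saranurak, and H.~Wang. Connectivity oracles under vertex failures via a simple and fast low-degree Steiner forest decomposition. arXiv:2609.02388, 2026.

\bibitem{vdBS19} J.~van den Brand and T.~Saranurak. Sensitive distance and reachability oracles for large batch updates. In \emph{FOCS}, 2019.

\bibitem{CW16} T.~M. Chan and B.~T. Wilkinson. Adaptive and approximate orthogonal range counting. \emph{ACM Trans. Algorithms}, 12(4), 2016.

\bibitem{Cha88} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17(3), 1988.

\bibitem{DP20} R.~Duan and S.~Pettie. Connectivity oracles for graphs subject to vertex failures. \emph{SIAM J. Comput.}, 49(6), 2020.

\bibitem{FW93} M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.}, 47(3), 1993.

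\bibitem{Gab76} H.~N. Gabow. Using Euler partitions to edge color bipartite multigraphs. \emph{Int. J. Comput. Inf. Sci.}, 5(4), 1976.

\bibitem{HMP01} T.~Hagerup, P.~B. Miltersen, and R.~Pagh. Deterministic dictionaries. \emph{J. Algorithms}, 41(1), 2001.

\bibitem{Kos23} E.~Kosinas. Connectivity queries under vertex failures: Not optimal, but practical. In \emph{ESA}, 2023. arXiv:2305.01756.

\bibitem{Kos25} E.~Kosinas. An optimal 3-fault-tolerant connectivity oracle. In \emph{ICALP}, 2025. arXiv:2504.17937.

\bibitem{LLPSW26} X.~Li, Y.~Long, D.~Pidugu, T.~Saranurak, and B.~Wang. Connectivity oracle under vertex failures by shortcutting unbreakable decomposition. In \emph{ICALP}, 2026. arXiv:2605.07168.

\bibitem{LS22} Y.~Long and T.~Saranurak. Near-optimal deterministic vertex-failure connectivity oracles. In \emph{FOCS}, 2022. arXiv:2205.03930.

\bibitem{LW24} Y.~Long and Y.~Wang. Better decremental and fully dynamic sensitivity oracles for subgraph connectivity. In \emph{ICALP}, 2024.

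\bibitem{NI92} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

\bibitem{PT06} M.~P\u{a}tra\c{s}cu and M.~Thorup. Time-space trade-offs for predecessor search. In \emph{STOC}, 2006.

\bibitem{PT14} M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. In \emph{FOCS}, 2014.

\bibitem{PSSTV22} M.~Pilipczuk, N.~Schirrmacher, S.~Siebertz, S.~Toru\'nczyk, and A.~Vigny. Algorithms and data structures for first-order logic with connectivity under vertex failures. In \emph{ICALP}, 2022. arXiv:2111.03725.

\bibitem{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3), 1983.

\bibitem{Tar72} R.~E. Tarjan. Depth-first search and linear graph algorithms. \emph{SIAM J. Comput.}, 1(2), 1972.

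\end{thebibliography}

\end{document}
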